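\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\card}{\operatorname{card}}

\title{Polarization in the Axelrod model on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model, each vertex of a graph holds one of $q$ states in each of $F$ cultural features, and copies features from its neighbors unless they have nothing in common. The model was designed to explain why local convergence need not produce global consensus, but its rigorous theory has been mostly confined to the line. We prove that the two-feature model stays polarized on every finite graph, including square grids of any size. The probability of consensus is exponentially small in $q$, uniformly in the graph, and with high probability no trait is ever held by more than a fraction of order $(\ln q)/q$ of the population. The restriction to two features cannot be removed: for all $F \geq 3$ and all $q$, one culture takes over almost all of a good enough expander. Finally, for any number of features, we prove fixation on all strips and all finite-range one-dimensional lattices when $q/F$ exceeds a universal multiple of the width.
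\end{abstract}

\section{Introduction}

Axelrod \cite{axelrod} introduced his model to answer the following question: if people become more alike whenever they interact, why do their differences not all disappear? His explanation was that similar individuals interact more often, and that individuals with nothing in common do not interact at all, so that borders between cultures can become permanent. He supported this with simulations on a square grid, and called the outcome global polarization. The purpose of this article is to prove such a statement on grids and on arbitrary networks, and to determine for which numbers of features it holds regardless of the network.

Let $G = (V,E)$ be a graph of bounded degree, and let $F, q \geq 2$. A culture is an element of $S := \{1,\ldots,q\}^F$, and a configuration is a map $\eta : V \to S$. We write $\eta(x,i)$ for the state of the $i$th feature at vertex $x$, and $d(a,b)$ for the number of features in which the cultures $a$ and $b$ differ. Let $\sigma_{x,y,i}\,\eta$ be the configuration obtained when $x$ copies the $i$th feature of $y$. The Axelrod model is the Markov process with generator
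\[
Lf(\eta) := \sum_{(x,y) : x \sim y} \ \sum_{i : \eta(x,i) \neq \eta(y,i)} \frac{r(d(\eta(x),\eta(y)))}{2} \, [f(\sigma_{x,y,i}\,\eta) - f(\eta)],
\qquad r(j) := \frac1j - \frac1F .
\]
In words, two neighbors interact at a rate equal to the fraction of features they share, and one of them then copies one of the features they do not share. Unless stated otherwise, the process starts from the distribution $\pi_0$ under which all the $\eta_0(x,i)$ are independent and uniform.

A \emph{trait} is a pair $(i,c)$, held by the individuals whose $i$th feature is in state $c$. Two cultures are \emph{compatible} if they have a trait in common, and an edge between incompatible cultures is a \emph{blockade}. A \emph{cultural domain} is a maximal connected set of vertices with the same culture. On a finite graph, the process is eventually absorbed in a configuration $\eta_\infty$, and we say that consensus occurs if $\eta_\infty$ is constant. On an infinite graph, the process \emph{fixates} if almost surely each vertex is updated finitely often, and \emph{clusters} if $P(\eta_t(x) = \eta_t(y)) \to 1$ for all $x, y \in V$.

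Simulations of the model are abundant. On the square grid, they show a transition between order and fragmentation whose nature is different for $F = 2$ and for $F \geq 3$ \cite{cmv}, and they also show a transition on the line \cite{vvc}. Rigorous results mostly concern $\Z$. There, Lanchier \cite{lanchier} proved clustering when $F = q = 2$, and Lanchier and Schweinsberg \cite{lsch} extended this to $q = 2$ and all $F$. Lanchier and Scarlatos \cite{lsca} proved fixation when $F \leq cq$, where $c = e^{-c}$, and when $F = 2$ and $q = 3$; see also \cite{lm}. These proofs rely on the fact that an update on $\Z$ cannot increase the number of disagreements between neighbors, which fails as soon as some vertex has degree three. In two dimensions, Li \cite{li} studied the regime where $F$ and $q$ are both large. On general finite graphs, Boudourides \cite{boudourides} describes the absorbing states and bounds the absorption time. For the related voter models with an opinion graph, \emph{lower} bounds on the probability of consensus that are uniform in the network are given in \cite{lsca2,hl}. Such models are also studied by Berenbrink, G\"otte, Hoefer and Koglin \cite{bghk}, who point out that the two-feature Axelrod model is one of them. Our main result is a uniform bound in the direction of polarization.

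\begin{theorem} \label{th:two}
Let $F = 2$, and let $G$ be any graph with $N \geq 2$ vertices. Let $M$ be the largest number of individuals that ever hold the same trait at the same time. Then, for all integers $m \geq 1$,
\begin{equation} \label{eq:main}
P(M \geq m) \leq 2q \, \exp\Big(-m \min\Big(1, \frac{q}{15N}\Big)\Big).
\end{equation}
In addition, at each time $t \in [0,\infty]$, two distinct individuals chosen uniformly at random are incompatible with probability exactly $(1 - 1/q)^2$.
\end{theorem}

In particular, on every graph with $N \geq q$ vertices,
\[
P(\text{consensus}) \leq 2q\,e^{-q/15}
\qquad\text{and}\qquad
P\Big(M < \frac{30 \ln q}{q}\,N\Big) \geq 1 - \frac2q .
\]
On the last event, at least $q/(30 \ln q)$ states survive in each feature, and every culture remains a small minority forever. Since $M \geq N/q$, this is optimal up to a factor of order $\ln q$. To our knowledge, this is the first proof of polarization for the two-dimensional model that holds for fixed parameters, uniformly in the size of the grid and in time.

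The last statement of the theorem is elementary, and we claim no priority for it, but it is informative for every $q$. For instance, it bounds the probability of consensus by $3/4$ when $F = q = 2$, even though the process on $\Z$ clusters. This agrees with the simulations on large rings in \cite{btf}.

Since \eqref{eq:main} does not depend on the graph, one may expect a similar bound for any number of features. The next theorem shows that there is none. For a regular graph $G$, let $\gamma(G)$ be the second largest absolute value of an eigenvalue of the transition matrix of the simple random walk, counted with multiplicity.

\begin{theorem} \label{th:three}
Let $F \geq 3$, $q \geq 2$ and $\ep > 0$. There exist $\gamma_0 > 0$ and $N_0$ such that, on every regular graph with $N \geq N_0$ vertices and $\gamma(G) \leq \gamma_0$,
\[
P(\text{some culture is held by at least $(1-\ep)N$ individuals in $\eta_\infty$}) \geq 1 - \ep .
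\]
\end{theorem}

The theorem applies to large complete graphs and, by \cite{friedman}, to typical random regular graphs of large fixed degree. Hence the infimum over all finite connected graphs of the probability that two random individuals end up incompatible is $(1-1/q)^2$ when $F = 2$, and zero when $F \geq 3$. Polarization is independent of the network if and only if there are two features. The reason is that, with two features, an interaction can only reproduce an existing culture, whereas with three it can create a hybrid.

With more features, polarization must therefore come from the geometry. We say that $G$ has \emph{width at most $w$} if there is a map $\ell : V \to \Z$ such that
\[
|\ell(x) - \ell(y)| \leq 1 \ \text{ whenever } x \sim y,
\qquad\text{and}\qquad
\card \ell^{-1}(k) \leq w \ \text{ for all } k \in \Z .
\]
Examples are the strip $\Z \times \{1,\ldots,w\}$, with free or periodic boundary conditions, and the lattice $\Z$ with interactions of range $w$.

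\begin{theorem} \label{th:fixation}
There is a universal constant $c_0 > 0$ such that the model fixates on every graph of width at most $w$ whenever $F \leq c_0\,q/w$. In this case, all the limiting cultural domains are finite and, if the graph is infinite and connected, clustering does not occur.
\end{theorem}

This extends the linear fixation region of \cite{lsca}, with a smaller slope, to graphs on which disagreements can multiply and cultures can move past one another. We point out what is left open. Theorem \ref{th:two} does not show that the domains on the square grid have bounded size, and we do not prove fixation on $\Z^2$ for any choice of the parameters. The behavior of large square grids when $F \geq 3$ is not covered by any of our results.

\section{Opposite updates and connected samples}

We construct the process graphically, following Harris \cite{harris}. Each triple $(x,y,i)$ with $x \sim y$ carries an independent Poisson clock of rate $1/2$ with independent uniform marks in $(0,1)$. When the clock rings, $x$ copies the $i$th feature of $y$ if the two disagree in this feature and the mark is less than $r(d(\eta(x),\eta(y)))$. Only such effective changes are called updates.

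The updates $\sigma_{x,y,i}$ and $\sigma_{y,x,i}$ always have the same rate, and we call them \emph{opposite}. A bounded functional of the process is thus a supermartingale if its average over any two opposite updates of positive rate is at most its current value. The first lemma is standard; see \cite{lanchier,boudourides}.

\begin{lemma} \label{lem:updates}
On a graph with $N$ vertices, starting from any configuration, the number of individuals holding a given trait is a martingale, and the expected total number of updates is at most $FN^2/2$.
\end{lemma}

\begin{proof}
Let $n_{i,c}$ be the number of individuals with trait $(i,c)$. Opposite updates change $n_{i,c}$ by opposite amounts, which gives the first claim. They change $Q := \sum_{i,c} n_{i,c}^2$ by $2 \pm 2(n_{i,c} - n_{i,c'})$, where $c$ and $c'$ are the two states involved. Therefore $Q$ minus twice the number of updates is a martingale, and $0 \leq Q \leq FN^2$ gives the second claim.
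\end{proof}

The key to Theorem \ref{th:two} is to forget the network and look at samples of individuals. Given a configuration on a finite graph, call a set $A \subset V$ a \emph{connected sample} if it is connected in the graph that joins any two individuals with compatible cultures, whether or not they are neighbors in $G$. Let $C_k(\eta)$ be the number of connected samples of size $k$.

\begin{lemma} \label{lem:samples}
Let $F = 2$. Then $C_k(\eta_t)$ is a supermartingale for all $k \geq 1$, and a martingale for $k = 2$.
\end{lemma}

\begin{proof}
An update between $x$ and $y$ has positive rate only if their cultures $a$ and $b$ share exactly one feature. The pair of cultures $(a,b)$ at $(x,y)$ then becomes $(b,b)$ under one update and $(a,a)$ under the opposite one. Samples that contain neither $x$ nor $y$ are not affected. For the others, fix $T \subset V \setminus \{x,y\}$, and let $\chi(a)$ be the indicator that $T$ together with one more individual of culture $a$ is connected.

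The two samples $T \cup \{x\}$ and $T \cup \{y\}$ contribute $\chi(a) + \chi(b)$ before the update, and either $2\chi(a)$ or $2\chi(b)$ after. Their average contribution is unchanged.

The sample $T \cup \{x,y\}$ contributes either $\chi(a)$ or $\chi(b)$ after the update, since duplicating a culture has no effect on connectivity. Before the update, it contributes at least $\max(\chi(a),\chi(b))$, because $a$ and $b$ are compatible. Its contribution therefore cannot increase. When $k = 2$, the set $T$ is empty and this contribution is one both before and after.
\end{proof}

\section{Proof of Theorem \ref{th:two}}

The individuals holding a given trait are pairwise compatible, so a common trait creates many connected samples. By Lemma \ref{lem:samples}, it is enough to show that large samples are unlikely to be connected at time zero.

A given culture is compatible with a uniformly chosen one with probability at most $p := 2/q$. Fix a tree on $k$ individuals. Revealing their initial cultures one at a time from a root, we see that all the edges of the tree join compatible cultures with probability at most $p^{k-1}$. A connected sample contains a spanning tree, and there are $k^{k-2}$ of these, so
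\[
E\,C_k(\eta_0) \leq \binom Nk k^{k-2} p^{k-1} .
\]
Let $1 \leq k \leq m \leq N$. On the event $M \geq m$, there is a time at which $C_k \geq \binom mk$. The maximal inequality for nonnegative supermartingales and the bounds $\binom Nk \leq (eN/k)^k$ and $\binom mk \geq (m/k)^k$ give
\[
P(M \geq m) \leq \binom mk^{-1} E\,C_k(\eta_0) \leq \frac1p \Big(\frac{e\,k\,p\,N}{m}\Big)^k .
\]
Let $\theta := m \min(1, 1/(e^2pN))$. If $\theta \geq 1$, we take for $k$ the integer part of $\theta$. The quantity in parentheses is then at most $1/e$, and therefore
\begin{equation} \label{eq:general}
P(M \geq m) \leq \frac{e^{-k}}{p} \leq \frac ep \, \exp\Big(-m \min\Big(1, \frac{1}{e^2pN}\Big)\Big).
\end{equation}
The resulting bound on $P(M \geq m)$ is trivial if $\theta < 1$ or $m > N$. Since $e/p \leq 2q$ and $e^2p \leq 15/q$, this proves \eqref{eq:main}.

Finally, $C_2$ counts the compatible pairs and is a bounded martingale. The expected fraction of incompatible pairs is thus equal to its initial value $(1-1/q)^2$ at all times, including $t = \infty$. This completes the proof. \qed

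\medskip

The argument only uses that an individual adopts the whole opinion of a compatible individual, and that opposite updates have the same rate. Hence \eqref{eq:general} also holds for the voter models of \cite{lsca2,hl}, with $M$ the largest number of individuals ever sharing an opinion. It suffices that the initial opinions be independent and identically distributed, and that each opinion be equal to or compatible with a random one with probability at most $p$.

\section{Proof of Theorem \ref{th:three}}

On a good expander, the frequencies of the cultures approximately follow a quadratic equation of recombination type. As is classical for such equations \cite{rsw}, entropy is a Lyapunov function. When $F \geq 3$, it keeps the features nearly independent, which prevents the population from splitting into incompatible groups. Some care is needed because traits die out, and we will discard them one at a time.

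Let $\mu_t$ be the empirical distribution of the cultures at time $t$. Given $a, b \in S$ and a feature $i$ with $a_i \neq b_i$, let $\bar a$ and $\bar b$ be the cultures obtained by exchanging $a_i$ and $b_i$. For a probability vector $\mu$ on $S$, define
\[
v(\mu) := \frac12 \sum_{(a,b,i) : a_i \neq b_i} r(d(a,b))\,\mu(a)\,\mu(b)\,(\delta_{\bar a} - \delta_a).
\]
A \emph{box} is a nonempty set $B = B_1 \times \cdots \times B_F \subset S$. When $\mu(B) > 0$, let $H_B(\mu)$ be the relative entropy of $\mu(\,\cdot \mid B)$ with respect to the product of its marginals. This function is continuous, vanishes exactly when $\mu(\,\cdot \mid B)$ is a product measure, and is smooth wherever $\mu$ is positive on all of $B$.

\begin{lemma} \label{lem:entropy}
Let $F \geq 3$, and let $\mu$ have support exactly $B$. If $H_B(\mu) > 0$, then $\langle v(\mu), \nabla H_B(\mu) \rangle < 0$.
\end{lemma}

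\begin{proof}
The vector $v(\mu)$ is supported on $B$. The maps $(a,b) \mapsto (b,a)$ and $(a,b) \mapsto (\bar a,\bar b)$ are involutions that preserve $B \times B$ and $d$. Averaging over them gives, for any function $\phi$ on $B$,
\[
\langle v(\mu), \phi \rangle = -\frac18 \sum r(d(a,b))\,\big(\mu(a)\mu(b) - \mu(\bar a)\mu(\bar b)\big)\big(\phi(a) + \phi(b) - \phi(\bar a) - \phi(\bar b)\big),
\]
where the sum is over $a, b \in B$ and $i$ with $a_i \neq b_i$. This vanishes when $\phi$ depends on a single feature, so the marginals do not move along $v$ and
\[
\langle v(\mu), \nabla H_B(\mu) \rangle = \langle v(\mu), \ln \mu \rangle .
\]
For $\phi = \ln \mu$, each term of the sum is nonnegative. Suppose that they all vanish. Since $r(2) > 0$ when $F \geq 3$, we get $\mu(a)\mu(b) = \mu(\bar a)\mu(\bar b)$ whenever $a$ and $b$ differ in exactly two features. The increments of $\ln \mu$ in one coordinate then do not depend on any other coordinate. Hence $\mu$ is a product measure and $H_B(\mu) = 0$.
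\end{proof}

To transfer this to the process, we use the expander mixing lemma \cite{ac}: in a regular graph, for all $A, A' \subset V$, the fraction of ordered pairs of neighbors that lie in $A \times A'$ differs from $\card A \cdot \card A'/N^2$ by at most $\gamma(G)$. Define
\[
\Omega(B,\delta,\alpha) := \{\mu : \mu(B) \geq 1 - \alpha \text{ and each trait $(i,c)$ with $c \in B_i$ has frequency at least } \delta\}.
\]

\begin{lemma} \label{lem:trap}
Let $F \geq 3$ and $\delta > 0$, and let $B$ be a box with at least two cultures. For all small $h > 0$, and then all small $\alpha > 0$, the following holds with $\Omega = \Omega(B,\delta,\alpha)$ on regular graphs with $\gamma(G) \leq \alpha$.
\begin{enumerate}
\item[(a)] No configuration with $\mu \in \Omega$ and $H_B(\mu) \leq h$ is absorbing.
\item[(b)] Starting with $\mu_0 \in \Omega$ and $H_B(\mu_0) \leq h/2$, the probability that $H_B(\mu_t)$ exceeds $h$ at or before the exit time from $\Omega$ tends to zero as $N \to \infty$, uniformly in the graph and in the initial configuration.
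\end{enumerate}
\end{lemma}

\begin{proof}
By Pinsker's inequality, if $h$ is small, every $\mu \in \Omega(B,\delta,0)$ with $H_B(\mu) \leq h$ gives mass at least $\delta^F/2$ to each culture in $B$. The compact sets $\Omega(B,\delta,\alpha)$ decrease to $\Omega(B,\delta,0)$ as $\alpha \downarrow 0$. By compactness and Lemma \ref{lem:entropy}, there is $\kappa > 0$ such that, for all small $\alpha$ and all $\mu \in \Omega$,
\begin{align}
H_B(\mu) \leq h \quad &\text{implies} \quad \mu(a) \geq \delta^F/3 \ \text{ for all } a \in B, \label{eq:support} \\
h/2 \leq H_B(\mu) \leq h \quad &\text{implies} \quad \langle v(\mu), \nabla H_B(\mu) \rangle \leq -\kappa . \label{eq:drift}
\end{align}
The box $B$ contains two cultures that differ in exactly one feature. If $\alpha < \delta^{2F}/9$, then \eqref{eq:support} and the mixing lemma show that two neighbors hold these cultures, which proves (a).

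By \eqref{eq:support}, the first two derivatives of $H_B$ are bounded near $\Omega \cap \{H_B \leq h\}$, so an update from this set changes $H_B$ by $O(1/N)$. Here and below, the constants depend only on $F$, $q$ and $\delta$. Let $\Delta$ be the degree of $G$. For $0 < \theta \leq 1$, a Taylor expansion and the mixing lemma give, on this set,
\[
e^{-\theta N H_B}\,L\,e^{\theta N H_B} = \theta N \Delta \, \big(\langle v(\mu), \nabla H_B(\mu) \rangle + O(\alpha + \theta + 1/N)\big).
\]
Fix $\theta$ and $\alpha$ small compared to $\kappa$. By \eqref{eq:drift}, for $N$ large, $e^{\theta N H_B(\mu_t)}$ is a supermartingale as long as $\mu_t \in \Omega$ and $h/2 \leq H_B(\mu_t) \leq h$. An excursion of $H_B$ above $h/2$ starts below $h/2 + O(1/N)$, so it exceeds $h$ by the exit time from $\Omega$ with conditional probability $O(e^{-\theta N h/2})$. The expected number of excursions is at most $FN^2/2$ by Lemma \ref{lem:updates}, and (b) follows.
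\end{proof}

We can now prove the theorem. Assume that $\ep \leq 1/2$, and let $J := F(q-1)$. Starting from $\alpha_J := \ep$ and $h_J := 1$, we choose constants for $k = J-1, \ldots, 0$ in the following order.
\begin{itemize}
\item We set $\delta_k := \ep\,\alpha_{k+1}/(2J^2)$.
\item We take $h_k$ small enough for Lemma \ref{lem:trap} to apply with $\delta = \delta_k$ to all boxes with at least two cultures. We also require that, for all boxes $B' \subset B$,
\begin{equation} \label{eq:boxes}
\mu(B') \geq 1/2 \ \text{ and } \ H_B(\mu) \leq h_k \quad\text{imply}\quad H_{B'}(\mu) \leq h_{k+1}/2 .
\end{equation}
This is possible by compactness, since a product measure conditioned on a box is a product measure.
\item We take $\alpha_k \leq \alpha_{k+1}$ small enough for Lemma \ref{lem:trap} to apply with $\delta_k$ and $h_k$.
\end{itemize}
Let $\gamma_0 := \alpha_0$. We divide time into stages, starting with the box $B^0 := S$. Stage $k < J$ ends, possibly at once, when some trait $(i,c)$ with $c \in B^k_i$ and $\card B^k_i \geq 2$ has frequency less than $\delta_k$. We then discard one such trait, that is, we remove $c$ from $B^k_i$ to obtain $B^{k+1}$.

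By Lemma \ref{lem:updates} and the maximal inequality, the frequency of this trait later exceeds $\alpha_{k+1}/J$ with probability at most $J\delta_k/\alpha_{k+1} = \ep/(2J)$. Therefore, outside an event of probability at most $\ep/2$,
\begin{equation} \label{eq:junk}
\mu_t(B^k) \geq 1 - \alpha_k \quad \text{from the beginning of stage $k$ on, for every stage $k \leq J$ that begins.}
\end{equation}
On the event \eqref{eq:junk}, the vector $\mu_t$ belongs to $\Omega(B^k,\delta_k,\alpha_k)$ until stage $k$ ends.

By the law of large numbers, $H_{B^0}(\mu_0) \leq h_0/2$ with probability tending to one. Suppose that stage $k$ begins with $H_{B^k} \leq h_k/2$. By Lemma \ref{lem:trap}(b) and the strong Markov property, outside an event of probability $o(1)$, we have $H_{B^k} \leq h_k$ throughout the stage and at its end. The process cannot be absorbed during the stage by Lemma \ref{lem:trap}(a), and there are finitely many updates, so the stage does end. By \eqref{eq:boxes}, the next one begins with $H_{B^{k+1}} \leq h_{k+1}/2$. By induction, stage $J$ begins and \eqref{eq:junk} holds with probability at least $1 - \ep/2 - o(1)$. The box $B^J$ consists of a single culture and $\alpha_J = \ep$, which proves the theorem. \qed

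\section{Comparison with independent radii}

In the rest of the article, $G$ has width at most $w$, and $V_k := \ell^{-1}(k)$ is called layer $k$. A \emph{slot} is a pair $s = (x,i)$ of a vertex and a feature. It is located at $\ell(s) := \ell(x)$, and it is a \emph{$c$-slot} if $\eta_0(x,i) = c$. At time zero, each slot is its own ancestor. When $x$ copies the $i$th feature of $y$, the slot $(x,i)$ inherits the ancestor of $(y,i)$, so the state of a slot is always the initial state of its ancestor. For $s = (x,i)$, let $D_t(s)$ be the set of vertices $y$ such that $(y,i)$ has ancestor $s$ at time $t$, and let
\[
\rho_t(s) := \max\{|\ell(y) - \ell(s)| : y \in D_{t'}(s) \text{ for some } t' \leq t\},
\qquad
\rho(s) := \lim_{t \to \infty} \rho_t(s).
\]
The radii $\rho(s)$ depend on each other and on the whole initial configuration. We compare them with independent copies $R(s)$ of an integer-valued variable $R$ such that
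\[
P(R \geq j) = \frac{1}{j+1} \quad \text{for all } j \geq 0 .
\]
The same function appears in the theorem of Gollin et al.\ \cite{tea} and Gantert and Vilkas \cite{gv} that repeated averaging along edges brings at most a fraction $1/(j+1)$ of a unit mass to a vertex at distance $j$. Identity \eqref{eq:split} below is the probabilistic form of the inequality behind the first proof in \cite{tea}. What we need, and prove here, is a bound on the whole history of many slots, when the rates depend on the configuration.

\begin{lemma} \label{lem:radii}
Fix $\eta_0$. For $c = 1, 2$, let $\Lambda_c$ be a finite set of $c$-slots, and let $\mathcal E_c$ be an increasing event about the radii in $\Lambda_c$ that depends only on their values truncated at some finite level. Then
\[
P(\rho \in \mathcal E_1 \cap \mathcal E_2) \leq P(R \in \mathcal E_1)\,P(R \in \mathcal E_2).
\]
\end{lemma}

\begin{proof}
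Let $R'$ and $R''$ be independent copies of $R$. For all $j \geq 1$,
\begin{equation} \label{eq:split}
\frac12\,P(\max(R', 1 + R'') \geq j) = \frac12 \Big(1 - \frac{j}{j+1} \cdot \frac{j-1}{j}\Big) = P(R \geq j).
\end{equation}
In other words, the variable equal to $0$ or to $\max(R', 1+R'')$ according to a fair coin has the law of $R$. Take copies $R_{y,s}$ of $R$, independent of each other and of the process, and set
\[
\widehat\rho_t(s) := \max\Big(\rho_t(s),\ \max_{y \in D_t(s)} \big(|\ell(y) - \ell(s)| + R_{y,s}\big)\Big).
\]
Let $X_c(t)$ be the conditional probability that $\widehat\rho_t \in \mathcal E_c$ given the process up to time $t$. Then
\[
X_c(0) = P(R \in \mathcal E_c) \qquad\text{and}\qquad X_c(t) \geq \ind\{\rho_t \in \mathcal E_c\}.
\]

Consider two opposite updates in feature $i$ along the edge $\{x,y\}$. The ancestors of $(x,i)$ and $(y,i)$ have different states, so at most one of them is in $\Lambda_c$. If neither is, then $X_c$ does not change. Suppose that the ancestor $s$ of $(x,i)$ is in $\Lambda_c$. One of the updates adds $y$ to $D_t(s)$, and the other removes $x$. Let $k := |\ell(x) - \ell(s)|$ and write
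\[
\widehat\rho_t(s) = \max(W, k + R_{x,s}),
\]
where $W \geq k$ is the maximum of $\rho_t(s)$ and of the terms given by the other vertices of $D_t(s)$. After the removal, this variable becomes $W = \max(W, k + 0)$. After the addition, it does not decrease and is at most $\max(W, k + \max(R_{x,s}, 1 + R_{y,s}))$. Denote by $X_c^-$ and $X_c^+$ the corresponding values of $X_c$. By \eqref{eq:split},
\[
X_c^- \leq X_c^+ \qquad\text{and}\qquad X_c^- + X_c^+ \leq 2X_c .
\]
If only one of $X_1$ and $X_2$ is affected, it follows that the average of $X_1X_2$ over the two updates is at most its current value. If both are affected, each update is an addition for one and a removal for the other, and the average is
\[
\frac{X_1^+X_2^- + X_1^-X_2^+}{2} \leq \frac{X_1^+ + X_1^-}{2} \cdot \frac{X_2^+ + X_2^-}{2} \leq X_1X_2 .
\]
The sets $D_t(s)$ grow no faster than a Yule process, so only finitely many relevant updates occur in finite time. Hence $X_1X_2$ is a bounded supermartingale, and
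\[
P(\rho_t \in \mathcal E_1 \cap \mathcal E_2) \leq X_1(0)\,X_2(0).
\]
Letting $t \to \infty$ gives the result.
\end{proof}

\section{Sufficient condition for fixation}

Since $R$ has infinite mean, independent radii cover the whole graph, and Lemma \ref{lem:radii} cannot be applied directly. However, a slot can only spread through a region in which the barriers have already been broken, and such a region must have been built at all smaller scales. To exploit this, we use the nesting argument of Aizenman and Lebowitz \cite{al}.

Call layer $k$ a \emph{$c$-wall} if all its slots are $c$-slots. Say that a slot $s$ \emph{reaches} layer $k$ if
\[
\ell(s) \neq k \qquad\text{and}\qquad \rho(s) \geq |\ell(s) - k| - 1 .
\]
Let $L_0$ be a multiple of $12$, to be chosen later, and let $L_j := 32^j L_0$. For $u \in \Z$ and $j \geq 1$, define the sets of integers
\[
W_j := \{k : |k - u| < 2L_j\}
\qquad\text{and}\qquad
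I_j^\pm := \{k : L_j/4 \leq \pm(k-u) < L_j/3\}.
\]
Let $\mathcal E_c(u,n)$ be the event that, for each $j = 1, \ldots, n$, there is a sign such that every $c$-wall in $I_j^\pm$ is reached by a $c$-slot located in $W_j$.

\begin{lemma} \label{lem:sufficient}
The conclusions of Theorem \ref{th:fixation} hold whenever
\begin{equation} \label{eq:sufficient}
\sum_{n \geq 1} 32^n \, \sup_{u \in \Z} P(\mathcal E_1(u,n) \cap \mathcal E_2(u,n)) < \infty .
\end{equation}
\end{lemma}

\begin{proof}
We say that the cut between layers $k$ and $k+1$ \emph{opens} the first time an edge across it joins compatible cultures, and that it stays open afterwards. A \emph{zone} is a maximal interval of integers whose inner cuts are all open. No update occurs across a closed cut, so every slot is in the same zone as its ancestor.

Zones are finite at all finite times. Indeed, the cut between $k$ and $k+1$ is closed at time $t$ if $k$ is a $1$-wall, $k+1$ is a $2$-wall, and no clock attached to an edge meeting these layers rings by time $t$. These events have probability bounded away from zero and are independent for $k \in 4\Z$. We treat cuts that open simultaneously, including at time zero, as opening one after the other from left to right. Each zone is then built from single layers by finitely many mergers of two zones.

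We first claim that a $c$-wall $k$ that belongs to a zone $Z$ with at least two layers is reached by a $c$-slot located in $Z$. To see this, consider the first opening of one of the two cuts next to $k$. Until then, no update has occurred in $V_k$, since its vertices agree with each other and are incompatible with their other neighbors. At this opening, some vertex in layer $k \pm 1$ must therefore have state $c$ in some feature. The ancestor of this slot is a $c$-slot located in the zone of $k \pm 1$ just before the opening. That zone is contained in $Z$ and does not contain $k$, which proves the claim.

Now fix a layer $k_0$, and suppose that its zone grows without bound. For infinitely many $n$, this zone has at some time a size in $[L_n, L_{n+1})$. Undo the mergers that built it, always keeping the larger part. The size is at most halved at each step, so we meet zones
\[
Z_n \supset Z_{n-1} \supset \cdots \supset Z_1 \qquad\text{with}\qquad L_j \leq \card Z_j < 2L_j .
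\]
Let $u \in Z_1$, so that $|u - k_0| < L_{n+1}$. Each $Z_j$ is contained in $W_j$ and contains $I_j^+$ or $I_j^-$. By the claim, $\mathcal E_1(u,n)$ and $\mathcal E_2(u,n)$ both occur. By \eqref{eq:sufficient} and the Borel--Cantelli lemma, this happens for only finitely many $n$. Therefore, almost surely, each layer belongs to a finite interval $Z$ whose two boundary cuts never open.

On this event, the process on $\ell^{-1}(Z)$ coincides with the model on the induced finite subgraph constructed from the same clocks, which has finitely many updates by Lemma \ref{lem:updates}. There are countably many intervals, so the process fixates. The edges across the boundary cuts are blockades at all times, so the limiting domains are finite. If $G$ is infinite and connected, there is almost surely at least one such edge. Some fixed edge is then a blockade at all times with positive probability, which excludes clustering.
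\end{proof}

\section{Proof of Theorem \ref{th:fixation}}

Given $\eta_0$, the events $\mathcal E_c(u,n)$ satisfy the assumptions of Lemma \ref{lem:radii}. It is thus enough to check \eqref{eq:sufficient} when the radii $\rho(s)$ are replaced by variables $R(s)$ that are independent of each other and of $\eta_0$. We work with these variables from now on, and set $\lambda := wF/q$.

The first step is to show that, at any single scale, some wall is likely to escape all the nearby slots. Each wall escapes with a probability that decays like a small power of the scale, but the number of walls is linear in the scale. This is a random covering problem in the spirit of \cite{shepp}, and a second moment estimate suffices.

\begin{lemma} \label{lem:cover}
For each $\delta > 0$, there is $\lambda_0 > 0$ such that the following holds when $\lambda \leq \lambda_0$, for all multiples $L$ of $12$ larger than a constant depending on $w$, $F$, $q$ and $\delta$. Let $U \subset \Z$ have diameter at most $4L$, and let $I \subset U$ be an interval of $m := L/12$ integers. Then, for each state $c$,
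\[
P(\text{every $c$-wall in $I$ is reached by a $c$-slot located in $U$}) \leq \delta .
\]
\end{lemma}

\begin{proof}
For $k \in I$, let $G_k$ be the event that $k$ is a $c$-wall that is not reached by any $c$-slot located in $U$. A slot $s$ with $\ell(s) \neq k$ is a $c$-slot that reaches $k$ with probability
\[
p_k(s) := \frac{1}{q\,|\ell(s) - k|} \leq \frac12 .
\]
Each layer has at most $wF$ slots, and $(1-x)^{-1} \leq e^{2x}$ for $0 \leq x \leq 1/2$. By independence,
\[
\frac{1}{P(G_k)} \leq q^{wF} \exp\Big(4\lambda \sum_{j=1}^{4L} \frac1j\Big) \leq q^{wF} (4eL)^{4\lambda}.
\]
Next, let $k \neq l$ be in $I$, and let $D(s) := \max(|\ell(s) - k|, |\ell(s) - l|)$. The ratio of $P(G_k \cap G_l)$ to $P(G_k)P(G_l)$ is a product over the slots located in $U$. A slot outside $V_k \cup V_l$ contributes
\[
\frac{1 - \max(p_k(s), p_l(s))}{(1 - p_k(s))(1 - p_l(s))} = \Big(1 - \frac{1}{qD(s)}\Big)^{-1}.
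\]
A slot in $V_l$ contributes at most $(1 - p_k(s))^{-1}$, which is the same expression, and similarly for $V_k$. The function $D$ takes its values between $|k-l|/2$ and $4L$, each on at most two layers. Therefore
\[
\frac{P(G_k \cap G_l)}{P(G_k)\,P(G_l)} \leq \exp\Big(4\lambda \sum_{|k-l|/2 \leq j \leq 4L} \frac1j\Big) \leq \Big(\frac{8eL}{|k-l|}\Big)^{4\lambda} = \Big(\frac{96\,e\,m}{|k-l|}\Big)^{4\lambda}.
\]
The variable $X := m^{-1} \sum_{k \in I} \ind_{G_k}/P(G_k)$ has mean one. For $\lambda < 1/4$, bounding a Riemann sum by the corresponding integral gives
\[
E X^2 \leq \frac{q^{wF}(4eL)^{4\lambda}}{m} + 2\,(96e)^{4\lambda} \int_0^1 (1-x)\,x^{-4\lambda}\,dx .
\]
The second term depends only on $\lambda$ and tends to one as $\lambda \to 0$, while the first tends to zero as $L \to \infty$. The lemma follows from $P(X > 0) \geq 1/EX^2$.
\end{proof}

It remains to control the slots with a large radius. One such slot can reach the walls of its own state at many scales, and this is the reason for using two states.

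\begin{lemma} \label{lem:scales}
There is a universal constant $c_0 > 0$ such that, if $\lambda \leq c_0$ and $L_0$ is large enough, then
\[
P(\mathcal E_1(u,n) \cap \mathcal E_2(u,n)) \leq 128^{-n} \quad \text{for all } u \in \Z \text{ and } n \geq 1 .
\]
\end{lemma}

\begin{proof}
Let $U_1 := W_1$ and $U_j := W_j \setminus W_{j-1}$ for $j \geq 2$, and note that $I_j^\pm \subset U_j$. Let $A_j$ be the event that, for some $c \in \{1,2\}$ and some sign, every $c$-wall in $I_j^\pm$ is reached by a $c$-slot located in $U_j$. By Lemma \ref{lem:cover} with $\delta = 2^{-11}$, we have $P(A_j) \leq 2^{-9}$ for all $j$ when $\lambda$ is small and $L_0$ is large. For a slot $s$ located in $U_j$, let
\[
Y(s) := \ind\{\eta_0(s) \in \{1,2\}\} \cdot \card\{l > j : R(s) \geq L_l/8\},
\]
and let $S_j$ be the sum of the $Y(s)$ over these slots. The pairs $(A_j,S_j)$ are independent, since they depend on disjoint sets of slots.

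Suppose that $\mathcal E_1(u,n) \cap \mathcal E_2(u,n)$ occurs, and that $A_l$ fails for some $l \leq n$. Then $l \geq 2$ and, for each $c \in \{1,2\}$, a layer in $I_l^+ \cup I_l^-$ is reached by a $c$-slot located in $W_{l-1}$. The radius of each of these two slots is at least $L_l/4 - 2L_{l-1} - 1 \geq L_l/8$. It follows that
\begin{equation} \label{eq:count}
\mathcal E_1(u,n) \cap \mathcal E_2(u,n) \subset \Big\{\sum_{j=1}^n (2 \cdot \ind_{A_j} + S_j) \geq 2n\Big\}.
\end{equation}
For a slot $s$ located in $U_j$,
\[
E\,16^{Y(s)} - 1 \leq \sum_{i \geq 1} 16^i\,P(Y(s) \geq i) \leq \sum_{i \geq 1} 16^i \cdot \frac2q \cdot \frac{8}{32^i L_j} = \frac{16}{qL_j}.
\]
There are at most $4wFL_j$ such slots, so $E\,16^{S_j} \leq e^{64\lambda}$. Since $\ind_{A_j} 16^{S_j} \leq \ind_{A_j} + 16^{S_j} - 1$, we obtain
\[
E\,16^{\,2 \cdot \ind_{A_j} + S_j} \leq e^{64\lambda} + 256\,(2^{-9} + e^{64\lambda} - 1) \leq 2
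\]
as soon as $\lambda$ is below a universal constant. By independence and Markov's inequality, the event on the right-hand side of \eqref{eq:count} has probability at most $2^n\,16^{-2n} = 128^{-n}$.
\end{proof}

Lemmas \ref{lem:radii} and \ref{lem:scales} show that \eqref{eq:sufficient} holds whenever $F \leq c_0\,q/w$. Theorem \ref{th:fixation} now follows from Lemma \ref{lem:sufficient}. \qed

\end{document}
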